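# Hypergraph Connectivity Augmentation using Edges: An Approximation Scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of adding a minimum number of edges to a hypergraph so that every pair of vertices reaches a prescribed connectivity. The problem is solvable in polynomial time if the input is a graph, or if hyperedges may be added and their total size is minimized. Adding edges to a hypergraph is NP-hard, even if all requirements are at most two. To our knowledge, the best approximation ratios were 7/4 in general and 3/2 for requirements at most two.

We give a polynomial-time approximation scheme for every fixed bound on the requirements, with no restriction on the rank of the hypergraph. As an application, we obtain an approximation scheme for element-connectivity augmentation with bounded requirements. We also show that two skew-supermodular functions can be covered simultaneously by a degree-specified near-uniform hypergraph with linearly many hyperedges, a bound conjectured by Bérczi, Chandrasekaran, Király, and Kulkarni.

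## 1 Introduction

In local connectivity augmentation, we are given a network and a connectivity requirement for each pair of vertices, and we must meet the requirements by adding as little as possible. Frank [10] solved the problem of adding edges to a graph. Szigeti [15] solved the problem of adding hyperedges of minimum total size to a hypergraph, and Bérczi, Chandrasekaran, Király, and Kulkarni [4] gave a strongly polynomial algorithm for it. In this work, we consider the hard case in the classification of [4]: the input is a hypergraph, but only edges may be added.

**Notation.** Hypergraphs and graphs may have parallel hyperedges and edges. For a hypergraph $G=(V,E)$ and $X\subseteq V$, let $\delta_G(X)$ be the set of hyperedges that meet both $X$ and $V-X$, and let $d_G(X):=|\delta_G(X)|$. Let $\lambda_G(u,v):=\min\{d_G(X):u\in X\subseteq V-v\}$. For $\mathcal E\subseteq E$, the hypergraph $G-\mathcal E$ is obtained by deleting the hyperedges of $\mathcal E$.

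> **Hypergraph Connectivity Augmentation using Edges (Hypergraph-CA-using-E).**
>
> Given: A hypergraph $G=(V,E)$ and a requirement function $r:\binom V2\to\mathbb Z_{\ge0}$.
>
> Goal: Find a smallest multiset $F$ of edges on $V$ such that $\lambda_{G+F}(u,v)\ge r(u,v)$ for all distinct $u,v\in V$.

We denote the optimum value by OPT. If all requirements are at most $k$, then a hyperedge of integer weight $c$ can be replaced by $\min\{c,k\}$ parallel copies. So our results also apply to weighted inputs.

**Remark 1.1.** Cosh, Jackson, and Király [8] proved NP-hardness by a reduction from bin packing. The following version of their idea shows the difficulty. Take a 3-Partition instance with numbers $a_j\ge3$ and $n$ bins of size $B$. For each number, create a class of $a_j$ *item* vertices, and put all items in one hyperedge. For each bin, create a class of $B$ vertices that forms a hyperedge. Require connectivity two within each class.

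Every vertex needs a new edge, so a solution with $nB$ edges is a perfect matching. It cannot join two items, since they would form a cut of value one that splits a class. A bin together with its matched items has cut value at most one, so it splits no class. Conversely, a packing of the classes into the bins gives a feasible matching. Hence $\mathrm{OPT}=nB$ if and only if the 3-Partition instance is feasible.

### 1.1 Results

Our main result is the following.

**Theorem 1.1.** *For every fixed integer $k\ge1$ and every fixed $\varepsilon>0$, there is a deterministic polynomial-time $(1+\varepsilon)$-approximation algorithm for Hypergraph-CA-using-E with requirements at most $k$.*

Remark 1.1 rules out a fully polynomial scheme, already for $k=2$, unless P = NP. The exponent of our running time grows quickly with $k$ and $1/\varepsilon$. We do not settle the case of unbounded requirements.

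| Input | Added objects | Requirements | Status |
|---|---|---|---|
| graph | edges | arbitrary | polynomial [10] |
| hypergraph | hyperedges | arbitrary | polynomial [15, 4] |
| hypergraph | edges | uniform | polynomial [1] |
| hypergraph | edges | at most 2 | NP-hard, ratio 3/2 [14] |
| hypergraph | edges | arbitrary | ratio 7/4 [14] |
| hypergraph | edges | at most a fixed $k$ | **ratio $1+\varepsilon$ (Theorem 1.1)** |

*Table 1: Complexity of connectivity augmentation.*

Next, consider a graph with a set of terminals. The *element-connectivity* of two terminals is the maximum number of paths between them that share no edge and no non-terminal vertex. In element-connectivity augmentation [14], we add a minimum number of edges to meet requirements on pairs of terminals.

**Theorem 1.2.** *For every fixed $k$, element-connectivity augmentation with requirements at most $k$ admits a polynomial-time approximation scheme.*

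Our last result concerns adding hyperedges. A function $p:2^V\to\mathbb Z$ is *skew-supermodular* if, for all $X,Y\subseteq V$,

$$p(X)+p(Y)\le\max\{p(X\cap Y)+p(X\cup Y),\ p(X-Y)+p(Y-X)\}.$$

For hyperedge weights $w$, let $b_w(X)$ be the total weight of the hyperedges that meet $X$.

**Theorem 1.3.** *Let $p_1,p_2:2^V\to\mathbb Z$ be skew-supermodular, let $p:=\max\{p_1,p_2\}$, and let $K:=\max_Xp(X)>0$. Let $m:V\to\mathbb Z_{\ge0}$ satisfy $m(X)\ge p(X)$ for all $X\subseteq V$ and $m(u)\le K$ for all $u\in V$. Then there is a hypergraph with positive integer weights $w$ such that*

1. *$b_w(X)\ge p(X)$ for all $X\subseteq V$,*
2. *$b_w(\{u\})=m(u)$ for all $u\in V$,*
3. *the total weight is $K$,*
4. *every hyperedge has size $\lfloor m(V)/K\rfloor$ or $\lceil m(V)/K\rceil$, and*
5. *there are at most $6|V|$ distinct hyperedges.*

Bernáth and Király [5] proved this without property 5. The bound $O(|V|^2)$ was shown in [4], where it was conjectured that the algorithm of that paper yields $O(|V|)$. We prove the linear bound by a different argument and make no claim about that algorithm.

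### 1.2 Techniques

We start from Frank's framework [10]. It places *tokens*, which are unpaired ends of future edges, so that every set holds as many tokens as it lacks edges. It then pairs up the tokens. In a hypergraph, the pairing can get stuck with many tokens left. We handle this in four steps.

1. Many tokens are left only if fewer than $k$ hyperedges shatter the hypergraph into many parts (Section 3).
2. We collect such hyperedges in an *apex set* of constant size. The components that remain after deleting it are called *cells*. If the new edges form a forest on the cells, then feasibility can be checked one cell at a time, apart from one condition for each tree (Section 4).
3. At small cost, an optimum solution can be turned into bounded-size trees of cells. Each tree either stands alone or hangs from a cell with tokens. An exchange argument shows that the sets of apex hyperedges met by the hanging trees can be assumed to form a *chain* (Section 5.1).
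4. For a chain, a greedy algorithm finds the best attachment points, even in a very large cell. The cells of the small trees have finitely many types, so dynamic programming applies (Section 5.2).

### 1.3 Related Work

Bang-Jensen and Jackson [1] solved Hypergraph-CA-using-E for uniform requirements. Benczúr and Frank [2] extended this to symmetric crossing supermodular functions. Nutov [14] obtained the ratios 7/4 and 3/2 in the setting of element-connectivity and skew-supermodular functions.

Bernáth and Király [6] analyzed the situation in which no two tokens can be paired, and showed that one additional hyperedge suffices. Our Lemma 3.1 is a coarse statement of the same kind, and we include its proof. The linking of cells into a path in Section 5.3 is in the spirit of Benczúr and Karger [3]. The enumeration of patterns follows the usual approach to bin packing [9].

Recent work on augmentation includes almost-linear time algorithms for Steiner connectivity in graphs [7] and fixed-parameter algorithms for a prescribed set of candidate edges [13]. It does not address the problem studied here.

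## 2 Preliminaries

Until Section 7, all requirements are at most $k$. Let

$$R(X):=\max\{r(u,v):u\in X,\ v\in V-X\},\qquad R(\emptyset):=R(V):=0.$$

Then $F$ is a solution if and only if $d_G+d_F\ge R$. We view a vector $m\in\mathbb Z_{\ge0}^V$ as a placement of tokens and write $m(X):=\sum_{u\in X}m(u)$. The vector $m$ *covers* a set function $p$ if $m(X)\ge p(X)$ for all $X$.

**Lemma 2.1** (Frank [10, 11]). *The function $R$ is skew-supermodular. If $p$ is skew-supermodular and $p(\emptyset)\le0$, then all coordinatewise minimal covers of $p$ have the same number of tokens.*

We denote this number by $\sigma(p)$. Cut functions, non-negative modular functions, and monotone submodular functions all satisfy

$$f(X)+f(Y)\ge\max\{f(X\cap Y)+f(X\cup Y),\ f(X-Y)+f(Y-X)\}.$$

Hence subtracting them from $R$ preserves skew-supermodularity.

Every inequality system that we test has the form $f\ge R$ for an explicit non-negative submodular function $f$. We test it by minimizing $f$, for every pair $(u,v)$, over the sets that contain $u$ and avoid $v$. In particular, we can reduce a cover to a minimal cover in polynomial time.

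## 3 Pairing Tokens

In this section, we show that almost all tokens can be paired unless a few hyperedges separate many of them.

**Lemma 3.1.** *Let $H$ be a hypergraph on $V$ and let $m$ cover $R-d_H$. Suppose that for every set $\mathcal E$ of fewer than $k$ hyperedges, at most $\ell$ components of $H-\mathcal E$ contain a token. Then we can find a multiset $F$ of edges with $d_H+d_F\ge R$ and*

$$|F|\le m(V)/2+k^2(2\ell+4k^2+1),$$

*in time polynomial in $m(V)$ and the size of $H$.*

*Proof.* Apply the following operations as long as the tokens remain a cover: discard a token, or replace two tokens at distinct vertices by an edge between these vertices. Let $H'$ and $m'$ be the result. Then add $k$ copies of a path through $\operatorname{supp}(m')$.

If $R(X)>d_{H'}(X)$, then both $X$ and $V-X$ contain a token of $m'$, so the path crosses $X$. Thus the added edges are feasible. It remains to show that

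$$|\operatorname{supp}(m')|\le k(2\ell+4k^2+1).$$

Write $\delta:=\delta_{H'}$ and $s:=m'+d_{H'}-R\ge0$. Call $X$ *tight* if $s(X)=0$ and *dangerous* if $s(X)\le1$. A tight set has at most $k$ tokens, and a dangerous set has at most $k+1$. Since no operation applies,

> (†) every token vertex lies in a tight set, and every two token vertices lie in a common dangerous set.

For all $X,Y$, at least one of the following holds:

$$s(X)+s(Y)\ge s(X\cap Y)+s(X\cup Y),\tag{1}$$

$$s(X)+s(Y)\ge s(X-Y)+s(Y-X)+2m'(X\cap Y)+\sum_f\Delta_f.\tag{2}$$

Here $f$ ranges over the hyperedges, and

$$\Delta_f:=[f\in\delta(X)]+[f\in\delta(Y)]-[f\in\delta(X-Y)]-[f\in\delta(Y-X)]\ge0.$$

Suppose that a tight set $Z$ with $|Z|\ge2$ contains a token. Contract $Z$, adding up its tokens and taking maxima of requirements. This does not change $s$ on sets that do not split $Z$. By (1) and (2), each dangerous set $X$ satisfies either $s(X\cup Z)\le s(X)$, or both $m'(X\cap Z)=0$ and $s(X-Z)\le s(X)$. Hence (†) survives the contraction.

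Repeat this until every tight set that contains a token is a singleton. Let $N$ be the number of token vertices at that point. Each token vertex $t$ is tight, so $|\delta(t)|\le k-1$. It suffices to show that $N\le2\ell+4k^2+1$.

For distinct token vertices, write $t\prec t'$ if some set $I$ contains $t$, contains no other token vertex, and satisfies $\delta(I)\subseteq\delta(t')$. After deleting $\delta(t')$, all vertices $t\prec t'$ lie in distinct components. Undoing the contractions and deleting the new edges can only split components. So each $t'$ has at most $\ell$ predecessors.

Consider distinct token vertices $t,t'$ and a dangerous set $X$ that contains both.

*Case 1: No hyperedge of $\delta(t)\cup\delta(t')$ is contained in $X$.* We have $R(X)\ge m'(X)-1\ge1$. Choose $u\in X$ and $v\notin X$ with $r(u,v)=R(X)$. By symmetry, assume $t\ne u$. Then $R(X-t)\ge R(X)$ and $\delta(X-t)\subseteq\delta(X)$. Therefore

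$$0\le s(X-t)\le s(X)-m'(t)-|\delta(X)-\delta(X-t)|\le0.$$

Thus $X-t$ is tight, so it equals $\{t'\}$. Moreover, $\delta(t)\subseteq\delta(X)=\delta(t')$. Hence $t\prec t'$.

*Case 2: Some such hyperedge $e$ is contained in $X$.* By symmetry, assume $e\in\delta(t)$. Let $\mathcal X(t,e)$ be the family of maximal dangerous sets that contain $e$ and at least two token vertices. We may assume $X\in\mathcal X(t,e)$.

If $|\mathcal X(t,e)|\le2$, call the pair $\{t,t'\}$ *exceptional*. There are at most $2k^2N$ exceptional pairs.

Suppose that $|\mathcal X(t,e)|\ge3$, and let $Y\ne X$ be a member. We have $s(X\cup Y)\ge2$ by maximality. We have $s(X\cap Y)\ge1$, since this set contains a token and at least two vertices. So (1) fails and (2) holds. Consequently, $m'(X\cap Y)=1$, the set $X-Y$ is tight, and all $\Delta_f$ vanish. It follows that $X-Y=\{t'\}$ and $X\cap Y=I:=X-t'$. By symmetry, $Y$ also consists of $I$ and one further vertex.

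Let $f\in\delta(I)$, and suppose that $t'\notin f$. Then $f\in\delta(X)$ and $f\notin\delta(X-Y)$. Now $\Delta_f=0$ gives $f\notin\delta(Y)$, that is, $f\subseteq Y$. This holds for two different choices of $Y$, so $f\subseteq I$, a contradiction. Hence $\delta(I)\subseteq\delta(t')$ and $t\prec t'$.

Every pair is therefore exceptional or related by $\prec$. This gives $\binom N2\le(\ell+2k^2)N$, as required. ∎

## 4 Cells and Plans

Fix $0<\varepsilon\le1$, and set $\eta:=\varepsilon/(8k^2)$ and $L:=\lceil4/\varepsilon\rceil$. We assume $\mathrm{OPT}>0$.

### 4.1 The Apex Set

Compute a minimal cover $m_0$ of $R-d_G$. Let $S:=\operatorname{supp}(m_0)$ and $\tau:=m_0(V)$. The degree vector of a solution is a cover, so $\tau\le2\,\mathrm{OPT}$.

For $\mathcal B\subseteq E$, let $\kappa(\mathcal B)$ be the number of components of $G-\mathcal B$ that meet $S$. Start with $\mathcal A=\emptyset$. While some set $\mathcal E$ of fewer than $k$ hyperedges satisfies $\kappa(\mathcal A\cup\mathcal E)>\kappa(\mathcal A)+\eta\tau$, add $\mathcal E$ to $\mathcal A$. Since $\kappa\le\tau$, there are at most $1/\eta$ iterations. At the end,

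$$|\mathcal A|\le k/\eta,\qquad\text{and}\qquad \kappa(\mathcal A\cup\mathcal E)\le\kappa(\mathcal A)+\eta\tau\ \text{ whenever }|\mathcal E|<k.\tag{3}$$

We call $\mathcal A$ the *apex set* and the components of $G-\mathcal A$ *cells*. Let $d_0:=d_{G-\mathcal A}$, and let $A(X)$ be the set of apex hyperedges that meet $X$. Define

$$q(X):=R(X)-d_0(X)-|A(X)|.$$

We have $q\le R-d_G$, so covering $q$ is a relaxation of our problem.

### 4.2 A Local Description of Feasibility

Consider a pair $(P,m)$, where $m$ is a token vector and $P$ is a set of edges that becomes a forest when the cells are contracted. Its *cost* is $|P|+m(V)/2$. It is *feasible* if $d_P+m\ge q$. A *tree* of the pair is the vertex set of a component of $(G-\mathcal A)+P$.

Let $C$ be a cell. Let $f_1,\dots,f_d$ be the edges of $P$ at $C$, and let $u_i$ be the end of $f_i$ in $C$. The *branch* $Q_i$ is the component of $(G-\mathcal A)+P-f_i$ that contains the other end of $f_i$. Its *label* is

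$$\beta_i:=\begin{cases}A(Q_i)&\text{if }m(Q_i)=0,\\ \infty&\text{otherwise.}\end{cases}$$

For $X\subseteq C$ and $J\subseteq\{i:u_i\in X,\ \beta_i\ne\infty\}$, consider the inequality

$$R(X)\le m(X)+d_0(X)+\Big|A(X)\cup\bigcup_{i\in J}\beta_i\Big|+\big|\{i\notin J:u_i\in X\}\big|.\tag{4}$$

Call $(X,J)$ *full* if $X=C$, $J=\{1,\dots,d\}$, and $m(C)=0$.

Inequality (4) depends on a branch only through its label. In particular, it ignores whether the branch contains a vertex that has a requirement with a vertex of $C$. The next lemma shows that this loses nothing.

**Lemma 4.1.** *The pair $(P,m)$ is feasible if and only if*

* *(a) for every cell, (4) holds for all $(X,J)$ that are not full, and*
* *(b) $R(W)\le|A(W)|$ for every tree $W$ without tokens.*

*Proof.* Suppose that the pair is feasible. Condition (b) is the feasibility inequality for $W$.

For (a), we may assume $R(X)=r(u,v)>0$ with $u\in X$ and $v\notin X$. Let $X^+:=X\cup\bigcup_{i\in J}Q_i$. The right-hand side of (4) equals

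$$m(X^+)+d_0(X^+)+|A(X^+)|+d_P(X^+).$$

If $v\notin X^+$, then this is at least $R(X^+)\ge r(u,v)$. Otherwise, $v\in Q_i$ for some $i\in J$, and feasibility for $Q_i$ gives $r(u,v)\le|\beta_i|+1$. The third term on the right-hand side of (4) is at least $|\beta_i|$. Since $C$ is connected in $G-\mathcal A$ and $(X,J)$ is not full, one of the other three terms is positive. So (4) holds.

Conversely, suppose that (a) and (b) hold. Let $Y\subseteq V$ with $R(Y)=r(u,v)>0$, where $u\in Y$ and $v\notin Y$. Let $C$ be the cell of $u$, and set

$$X:=Y\cap C,\qquad J:=\{i:u_i\in X,\ \beta_i\ne\infty,\ Q_i\subseteq Y\}.$$

If $(X,J)$ is full, then the tree $W$ of $C$ has no tokens and lies in $Y$. Hence $R(Y)\le R(W)\le|A(W)|\le|A(Y)|$.

Otherwise, (4) holds, and $R(X)\ge R(Y)$. The third term on the right-hand side of (4) is at most $|A(Y)|$. Consider $i\notin J$ with $u_i\in X$. If $Q_i\subseteq Y$, then $Q_i$ contains a token. If $Q_i\not\subseteq Y$, then $Y$ cuts $f_i$ or a hyperedge of $(G-\mathcal A)+P$ inside $Q_i$. These contributions are distinct for distinct $i$, and none is counted in $m(X)+d_0(X)$. Therefore $R(Y)\le m(Y)+d_0(Y)+|A(Y)|+d_P(Y)$. ∎

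**Definition 4.1.** A *host* is a cell that contains a token. A *plan* is a feasible pair $(P,m)$ in which every host has at least two tokens and every tree has at most one host. In a plan, the branches at hosts are called *pendant trees*, and the trees without a host are called *closed trees*.

* A plan is *simple* if every pendant or closed tree has at most $2L$ cells, and the labels $A(Q)$ of the pendant trees $Q$ form a chain under inclusion.
* A plan is *grounded* if, in each host, the tokens all lie in $S$ or all lie at one vertex.

## 5 The Approximation Scheme

In this section, we prove Theorem 1.1. We show that a cheap simple plan exists, that we can compute a grounded plan that is no more expensive, and that a grounded plan yields a solution.

### 5.1 Existence of a Cheap Simple Plan

**Lemma 5.1.** *There is a simple plan of cost at most $(1+2/L)\,\mathrm{OPT}$.*

*Proof.* To *release* an edge is to delete it and put a token at each of its ends. This preserves the cost and the inequality $d_P+m\ge q$.

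Start with an optimum solution and no tokens. Choose a spanning forest of the solution with the cells contracted, and release all other edges. Every tree that has a token now has at least two.

The forest has at most $2\,\mathrm{OPT}$ non-isolated cells. Mark at most $2\,\mathrm{OPT}/L$ cells whose removal leaves subtrees with at most $L$ cells each. To do so, root the forest, repeatedly mark a deepest cell whose subtree has more than $L$ cells, and cut off that subtree. Add two tokens to each marked cell. The cost grows by at most $2\,\mathrm{OPT}/L$.

In each tree with tokens, release all edges of the minimal subtree that spans its hosts. Every cell of this subtree then has at least two tokens. This is clear if the subtree is a single cell. Otherwise, each leaf had a token and receives another, and each inner cell receives at least two. We now have a plan. Its pendant and closed trees avoid the marked cells, so they have at most $L$ cells each.

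Suppose that two pendant trees $Q,Q'$ have incomparable labels. Let $xy$ and $x'y'$ be the edges that attach them, with $y\in Q$ and $y'\in Q'$. Replace these two edges by the edge $yy'$ and tokens at $x$ and $x'$. The cost is unchanged, and $W:=Q\cup Q'$ is a closed tree with at most $2L$ cells. We verify feasibility using Lemma 4.1.

At a host, an end has been replaced by a token. Each new inequality (4) is an old one in which the index of that end is not in $J$.

Consider a cell $C\subseteq Q$; the cells of $Q'$ are symmetric. Exactly one label at $C$, say $\beta_1$, was $\infty$. It is now a set that contains $A(Q')$, and the other labels are unchanged. Inequalities with $1\notin J$ are unchanged.

If $1\in J$, compare with the old inequality for $(X,J-1)$. The last term drops by one. The union grows by at least one, because it was contained in $A(Q)$ and $A(Q')\not\subseteq A(Q)$. So (4) holds for all $(X,J)$, including the full one.

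The full inequality says that $R(C)\le|A(W)|$. This holds for every cell $C$ of $W$, so $R(W)\le|A(W)|$. Thus we again have a plan. The number of pendant trees has decreased, so repeating this step yields a simple plan. ∎

### 5.2 Computing a Cheap Plan

Let $a:=|\mathcal A|$, and fix a maximal chain $\emptyset=\mathcal E_0\subset\mathcal E_1\subset\dots\subset\mathcal E_a=\mathcal A$. We first determine how many tokens a host needs. For a cell $C$, define

$$q_{C,i}(X):=R(X)-d_0(X)-|A(X)\cup\mathcal E_i|\qquad(X\subseteq C).$$

These functions are skew-supermodular, and $q_{C,0}\ge\dots\ge q_{C,a}$.

**Lemma 5.2.** *Let $C$ be a cell, and let $\mathbf n=(n_0,\dots,n_a)$ be non-negative integers. Suppose that we place in $C$ at least two tokens and, for each $i$, exactly $n_i$ edge ends with label $\mathcal E_i$. The minimum number of tokens for which all inequalities (4) can be satisfied is*

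$$\mu_C(\mathbf n):=\max\Big\{2,\ \max_{0\le i\le a}\Big(\sigma(q_{C,i})-\sum_{j>i}n_j\Big)\Big\}.$$

*An optimum placement whose tokens all lie in $S$ or all lie at one vertex can be found in polynomial time.*

*Proof.* The inequalities (4) are equivalent to the following condition:

> (‡) For each $i$, the tokens together with the ends whose labels strictly contain $\mathcal E_i$ cover $q_{C,i}$.

To derive (‡) from (4), let $J$ consist of the ends in $X$ whose labels are contained in $\mathcal E_i$. To derive (4) from (‡), let $\mathcal E_i$ be the largest label in $J$, with $i=0$ if $J=\emptyset$. By (‡), at least $\mu_C(\mathbf n)$ tokens are necessary.

The restriction of $m_0$ to $C$ covers $q_{C,0}$. Hence we can compute vectors $m_0|_C\ge y_0\ge\dots\ge y_a$ such that $y_i$ is a minimal cover of $q_{C,i}$. By Lemma 2.1, $y_i(C)=\sigma(q_{C,i})$. List the units of $y_0$ so that, for each $i$, the first $\sigma(q_{C,i})$ units form $y_i$.

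Make a second list that starts with the $\mu_C(\mathbf n)$ tokens and continues with the ends in decreasing order of label. Place the $j$-th object of this list at the vertex of the $j$-th unit. Place all remaining objects at one vertex of $C$, chosen in $S$ if possible. The objects counted in (‡) for $i$ form a prefix of length at least $\sigma(q_{C,i})$, so (‡) holds.

If $C$ meets $S$, then all tokens lie in $S$. Otherwise $y_0=0$, and all tokens lie at one vertex. ∎

**Lemma 5.3.** *For fixed $k$ and $\varepsilon$, we can find in polynomial time a grounded plan whose cost is at most that of every simple plan.*

*Proof.* By (3), there are only constantly many maximal chains. We try each of them, and optimize over the simple plans whose pendant labels lie in that chain.

*Types.* The *type* of a cell $C$ records the set $A(C)$. It also records each label sequence $(\beta_1,\dots,\beta_d)$ with $d\le2L$ for which some ends $u_1,\dots,u_d\in C$ satisfy all non-full inequalities (4) with no tokens in $C$. Labels range over $2^{\mathcal A}\cup\{\infty\}$, so there are constantly many types. We compute the type of each cell, with witnessing ends, by trying all choices of ends and all sets $J$.

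*Pieces.* For $1\le j\le k+1$, a *$j$-atom* is a minimal non-empty union $U$ of cells with $R(U)<j$. The $j$-atoms are obtained by merging any two cells that have a requirement of at least $j$ between them. So they partition $V$, the $(k+1)$-atoms are the cells, and all atoms together form a laminar family.

A *piece* is a pair $(U,j)$, where $U$ is a $j$-atom with at most $2L$ cells. Its *signature* consists of $j$ and the multiset of the types of its cells. A *cluster* is an inclusionwise maximal set among the atoms with at most $2L$ cells. The clusters partition $V$, and each piece lies in a cluster.

Every pendant tree of a simple plan is a disjoint union of pieces with $j=k+1$. By Lemma 4.1(b), every closed tree $W$ is a disjoint union of pieces with $j=\min\{k,|A(W)|\}+1$. Conversely, if $W$ is a union of pieces that all have $j\le|A(W)|+1$, then $R(W)\le|A(W)|$.

*Patterns.* A *pattern* consists of a multiset of signatures with at most $2L$ cells in total, an abstract tree on these cells, and possibly one dangling edge. The dangling edge stands for the edge to a host. A pattern determines the label of each edge at each of its cells. The label is $\infty$ in the direction of the dangling edge. In any other direction, it is the union of the sets $A(C)$ over the cells in that direction.

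Let $\beta$ be the union of the sets $A(C)$ over the whole pattern. The pattern is *valid* if the label sequence at each cell is recorded in the type of that cell, and one of the following holds:

* there is a dangling edge, and $\beta$ belongs to the chain;
* there is no dangling edge, and every signature has $j\le|\beta|+1$.

There are constantly many patterns.

*Dynamic programming.* We make two choices.

1. We partition each cluster into hosts and pieces, and choose a vector $\mathbf n_C$ for each host $C$. The cost is $\sum_C\mu_C(\mathbf n_C)/2$.
2. We choose a multiset of valid patterns. The cost is their number of edges, including the dangling ones.

The two choices must agree on the number of pieces of each signature. They must also agree, for each $i$, on the number of pendant trees with label $\mathcal E_i$. These are constantly many counters, each at most $|V|$. Dynamic programming over the clusters finds the cheapest first choice for every value of the counters. The second choices can be enumerated. So we can find the cheapest agreeing pair in polynomial time.

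By Lemmas 4.1 and 5.2, every simple plan for this chain gives an agreeing pair of no larger cost. Conversely, take an agreeing pair. Fill the patterns with pieces of the right signatures, and use the witnessing ends in each cell. Place the tokens and ends in the hosts by Lemma 5.2, and join each dangling edge to a host end with the matching label. By Lemma 4.1, the result is a grounded plan of the same cost. ∎

### 5.3 From a Plan to a Solution

**Lemma 5.4.** *Given a grounded plan of cost $c$, we can find in polynomial time a solution with at most $c+(\varepsilon/2)\,\mathrm{OPT}+18k^4/\varepsilon$ edges.*

*Proof.* Let $(P,m)$ be the plan, with hosts $C_1,\dots,C_h$. For each $i<h$, replace one token of $C_i$ and one token of $C_{i+1}$ by an edge between their vertices. This is possible because each host has at least two tokens. Call these edges *links*, and let $(P',m')$ be the result. The cost is unchanged.

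Both $C_1$ and $C_h$ keep a token. So each end of a link has label $\infty$, and it contributes to (4) exactly as the replaced token did. All other labels and all closed trees are unchanged. By Lemma 4.1, $(P',m')$ is feasible.

Fix a vertex $z$. In each apex hyperedge choose a vertex, called its *anchor*. Join each anchor other than $z$ to $z$ by $k$ parallel edges. Let $H$ consist of $G$, $P'$, and these edges. Obtain $m''$ from $m'$ by adding $k$ tokens at $z$.

We claim that $m''$ covers $R-d_H$. If $X$ contains $z$ or an anchor, then $m''(X)+d_H(X)\ge k$. Otherwise, $X$ cuts every apex hyperedge that it meets. Then $R(X)-d_G(X)=q(X)$, and the claim follows from the feasibility of $(P',m')$.

Next, we bound the parameter $\ell$ of Lemma 3.1. Consider the graph whose nodes are the components of $G-\mathcal A$ that meet $\operatorname{supp}(m)$, and whose edges are the links. This graph is connected.

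Delete a set $\mathcal E$ of fewer than $k$ hyperedges of $H$. Since the plan is grounded, the number of nodes within any one cell grows by no more than the number of components meeting $S$ does. By (3), the total number of nodes grows by at most $\eta\tau$. At most $k-1$ links are deleted. So at most $\eta\tau+k$ components of $H-\mathcal E$ meet $\operatorname{supp}(m)$. Counting $z$, we may take $\ell=\eta\tau+k+1$.

Apply Lemma 3.1 to $H$ and $m''$. The total number of edges added to $G$ is at most

$$c+k|\mathcal A|+k/2+k^2(2\eta\tau+4k^2+2k+3).$$

We have $2k^2\eta\tau=\varepsilon\tau/4\le(\varepsilon/2)\,\mathrm{OPT}$ and $k|\mathcal A|\le8k^4/\varepsilon$. The remaining additive terms sum to at most $10k^4$. ∎

### 5.4 Proof of Theorem 1.1

First, try all multisets of at most $18k^4/\varepsilon^2$ edges. If one is feasible, return a smallest one. Otherwise, $18k^4/\varepsilon<\varepsilon\,\mathrm{OPT}$. Compute the apex set, and apply Lemmas 5.3 and 5.4. By Lemma 5.1, the resulting solution has at most

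$$(1+2/L)\,\mathrm{OPT}+(\varepsilon/2)\,\mathrm{OPT}+18k^4/\varepsilon\le(1+2\varepsilon)\,\mathrm{OPT}$$

edges. Rescaling $\varepsilon$ completes the proof. ∎

## 6 Application to Element-Connectivity

In this section, we prove Theorem 1.2. We first show that new edges are needed only between terminals.

**Lemma 6.1.** *Suppose that all positive requirements are between vertices of $T\subseteq V$. Then every solution of Hypergraph-CA-using-E can be converted in polynomial time into a solution that is no larger and has all its ends in $T$.*

*Proof.* Let $xy\in F$ with $x\notin T$, and let $p:=R-d_{G+F-xy}$. If $p\le0$, delete the edge. Otherwise $\max p=1$, and every set with $p=1$ separates $x$ from $y$.

Let $X$ and $Y$ be two such sets that contain $x$. Neither $X-Y$ nor $Y-X$ contains $x$ or $y$, so skew-supermodularity gives $p(X\cap Y)=1$. Hence there is a unique minimal such set $X_0$. Since $R(X_0)>0$, it contains a vertex $u\in T$. As $p$ is symmetric, replacing $xy$ by $uy$ preserves feasibility. We find such a vertex by trying all of $T$, and repeat. ∎

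*Proof of Theorem 1.2.* We build a hypergraph. Its vertices are the terminals, a vertex $\hat x$ for each non-terminal $x$, and a vertex $v_f$ for each edge $f$ between two non-terminals. We keep the edges between terminals. For each non-terminal $x$, we add a hyperedge that consists of $\hat x$, the terminal neighbors of $x$, and the vertices $v_f$ for the edges $f$ from $x$ to other non-terminals.

Element-disjoint paths between terminals correspond to hyperedge-disjoint paths. This remains true when edges between terminals are added.

Every solution of the element-connectivity instance gives a solution of the hypergraph instance of the same size, by moving each end at a non-terminal $x$ to $\hat x$. Conversely, Lemma 6.1 turns a solution of the hypergraph instance into one on the terminals, and that solution is feasible for the element-connectivity instance. Theorem 1.1 now applies. ∎

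## 7 Weak Cover of Two Functions with a Linear Number of Hyperedges

In this section, we prove Theorem 1.3. We use the standard device of rounding down an extreme point and solving the small residual instance. We rely on the theorem of Bernáth and Király [5], which states that properties 1–4 can be achieved under the hypotheses of Theorem 1.3.

*Proof of Theorem 1.3.* Let $n:=|V|$. Consider the polytope of real weights $w\ge0$, on the sets whose sizes are allowed by property 4, that satisfy properties 1–3. It is non-empty by [5]. Let $w$ be an extreme point, and let $s$ be the size of its support. For $X\subseteq V$, let $\chi_X$ be the indicator vector of the support hyperedges that meet $X$.

Call $X$ *$i$-tight* if $b_w(X)=p_i(X)$. Coordinatewise, we have

$$\chi_X+\chi_Y\ge\chi_{X\cap Y}+\chi_{X\cup Y}\qquad\text{and}\qquad\chi_X+\chi_Y\ge\chi_{X-Y}+\chi_{Y-X}.$$

If $X$ and $Y$ are $i$-tight, then skew-supermodularity forces equality in one of these inequalities, with both sets on its right-hand side $i$-tight. By Jain's uncrossing argument [12], the vectors of the $i$-tight sets are therefore spanned by those of a laminar family of $i$-tight sets.

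A laminar family has at most $n-1$ members of size at least two, and the vectors of singletons already occur in property 2. Thus the constraints that determine $w$ on its support have rank at most $n+1+2(n-1)$. So $s\le3n-1$.

Let $w':=w-\lfloor w\rfloor$, and let $K'$ be the total weight of $w'$. Then $K'$ is an integer and $K'<s$. If $K'=0$, we are done. Otherwise, define

$$p_i':=p_i-b_{\lfloor w\rfloor},\qquad p':=\max\{p_1',p_2'\},\qquad m'(u):=m(u)-b_{\lfloor w\rfloor}(\{u\})=b_{w'}(\{u\}).$$

The functions $p'_i$ are skew-supermodular. We have $p'(X)\le b_{w'}(X)\le\min\{m'(X),K'\}$ for all $X$, and $m'(u)\le K'$ for all $u$. A set $X$ with $p(X)=K$ meets every support hyperedge, so it has $p'(X)=K'$. Hence $\max p'=K'$.

By [5], there are integer weights $w''$ that satisfy properties 1–4 for $p'$ and $m'$. The number $m'(V)/K'$ is a weighted average of allowed sizes, so its floor and ceiling are allowed sizes. Therefore $\lfloor w\rfloor+w''$ satisfies properties 1–4 for $p$ and $m$. It has at most $s+K'<6n$ distinct hyperedges. ∎

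By the reduction from strong cover to weak cover in [5, 4], every feasible instance of the degree-specified simultaneous hypergraph connectivity augmentation problem of [4] has a near-uniform solution with at most $6|V|$ distinct hyperedges.

## 8 Conclusion

Augmenting the local connectivity of a hypergraph by edges is NP-hard already for requirements at most two. We showed that, for every fixed bound on the requirements, it can be approximated arbitrarily well. The same holds for element-connectivity.

Two questions remain. Is there an approximation scheme when the requirements are unbounded? In that case the apex set and the number of types are no longer constant, so a new idea is needed. Is the problem solvable exactly in polynomial time on hypergraphs of fixed rank?

## References

[1] J. Bang-Jensen and B. Jackson. Augmenting hypergraphs by edges of size two. *Mathematical Programming* 84, 1999.

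[2] A. A. Benczúr and A. Frank. Covering symmetric supermodular functions by graphs. *Mathematical Programming* 84, 1999.

[3] A. A. Benczúr and D. R. Karger. Augmenting undirected edge connectivity in $\tilde O(n^2)$ time. *Journal of Algorithms* 37, 2000.

[4] K. Bérczi, K. Chandrasekaran, T. Király, and S. Kulkarni. Hypergraph connectivity augmentation in strongly polynomial time. arXiv:2402.10861, 2024.

[5] A. Bernáth and T. Király. Covering skew-supermodular functions by hypergraphs of minimum total size. *Operations Research Letters* 37, 2009.

[6] A. Bernáth and T. Király. A unifying approach to splitting-off. *Combinatorica* 32, 2012.

[7] R. Cen, W. He, J. Li, and D. Panigrahi. Steiner connectivity augmentation and splitting-off in poly-logarithmic maximum flows. *SODA*, 2023.

[8] B. Cosh, B. Jackson, and Z. Király. Local edge-connectivity augmentation in hypergraphs is NP-complete. *Discrete Applied Mathematics* 158, 2010.

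[9] W. Fernandez de la Vega and G. S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. *Combinatorica* 1, 1981.

[10] A. Frank. Augmenting graphs to meet edge-connectivity requirements. *SIAM Journal on Discrete Mathematics* 5, 1992.

[11] A. Frank. *Connections in Combinatorial Optimization*. Oxford University Press, 2011.

[12] K. Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. *Combinatorica* 21, 2001.

[13] T. Korhonen and M. Thorup. Connectivity augmentation is fixed-parameter tractable. arXiv:2605.11757, 2026.

[14] Z. Nutov. Approximating connectivity augmentation problems. *ACM Transactions on Algorithms* 6(1), 2009.

[15] Z. Szigeti. Hypergraph connectivity augmentation. *Mathematical Programming* 84, 1999.
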